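\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Eq#1{Eq.~(\ref{#1})}
\def\Dsl{{\not\!\!D}}
\def\mm{\mathfrak{m}}
\def\M{\mathcal{M}}
\def\Tr{\mathrm{Tr}}
\def\tr{\mathrm{tr}}
\DeclareMathOperator*{\ext}{ext}

\begin{document}

\title{Tachyon Vertex Operators and the Chiral Limit\\ of the Quark Loop in QCD Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the worldline description of large $N$ QCD the propagator of the tachyon vertex operator $V_0$ is known to have a massless ghost pole when chiral symmetry is spontaneously broken. We extend this result to any number of insertions. When both boundary conditions for the worldline fermions are included, $mV_0$ is exactly a chiral quark density. The ghost is therefore the pion multiplied by $i$, and $V_0$ alone generates the amplitudes for both even and odd numbers of pions. Taking the standard large $N$ chiral Lagrangian as the dynamical input, we find the leading chiral behavior of every ordered $n$-point function of $V_0$, for arbitrary ratios of quark masses, as a sum over dissections of an $n$-gon. This determines the scaling limit of long quark loops at fixed proper time. Up to three points the limit is that of a Brownian motion whose clock is a Brownian bridge. The four-point function departs from this law and becomes negative in position space. No ensemble of surfaces or branched polymers with positive weights can reproduce it.
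\end{abstract}

\section{Introduction}\label{sec:1}

When the number of colors $N$ is large, a meson Green's function is a sum of planar diagrams bounded by one quark loop~\cite{tHooft,Witten}. If these diagrams add up to a string, the quark worldline is its boundary, and whatever can be learned about the worldline is a condition on the string. Vyas~\cite{Vyas1} used the worldline form of the fermion determinant~\cite{Mondragon,DHoker} to obtain one such condition. He showed that the sigma and pion propagators obey
\begin{equation}
 \Delta_\sigma(k)=m^2\Delta_0(k)+\Delta_\pi(k),
 \label{vyas}
\end{equation}
where $m$ is the quark mass and $\Delta_0$ is the propagator of $V_0$, the tachyon vertex operator of the open bosonic string. Since the pion is massless in the chiral limit and the sigma is not, $m^2\Delta_0$ has a massless pole of the wrong sign. The construction applies to processes with an even number of pions, and in it $V_0$ is not associated with a particle.

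Several other facts about long quark loops are known. The total weight of the loops of proper time $T$ falls as $T^{-1/2}$~\cite{BanksCasher}, and the first correction was studied in~\cite{Vyas2}. The pion pole implies diffusion of quarks at the level of two-point functions~\cite{Janik}, and multipoint functions at zero momentum follow from the Dirac spectral density~\cite{Zyablyuk}. The trajectories have been argued to resemble branched polymers~\cite{Antonov,Cornwall}, with Hausdorff dimension four~\cite{Antonov}. Multipoint amplitudes of Veneziano type have been obtained by approximating the Wilson loop~\cite{Makeenko,Armoni}. To our knowledge the distribution of the loop in the chiral limit has not been determined beyond two points.

In this letter we determine it for any number of points. We first show that \Eq{vyas} is the second order term of an exact identity, which turns every correlator of $V_0$ into a correlator of chiral densities. We then evaluate these correlators in the chiral limit. The main result is \Eq{main}, which plays for long quark loops the role that the Koba-Nielsen factor plays for the free string. The identity requires no dynamical assumption. The evaluation uses the chiral Lagrangian of large $N$ QCD, and so presupposes, as does~\cite{Vyas1}, that chiral symmetry is broken and that the pions are the only light mesons.

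The plan is as follows. Section~2 defines the worldline correlators. In section~3 we derive the exact identity and read off the meson amplitudes. Section~4 contains the closed formulas for the chiral limit. In section~5 we pass to fixed proper time and show that the weight of the loop cannot be positive. Section~6 gives our conclusions.

\section{The Quark Loop in the Large $N$ Limit}\label{sec:2}

Let $\Dsl$ be the Euclidean Dirac operator, which is anti-Hermitian and anticommutes with $\gamma_5$. We keep an ultraviolet cutoff that respects these two properties, such as is available for Ginsparg-Wilson valence quarks, and set the vacuum angle to zero. The quark masses form a positive diagonal matrix $\mm=\mathrm{diag}(m_1,m_2,\dots)$, and the number of flavors is arbitrary but fixed. At leading order in $1/N$ the connected Green's functions of the scalar and pseudoscalar densities are generated by
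\begin{equation}
 \Omega[s,p]=\left\langle \Tr\ln\left(\Dsl+\mm+s+i\gamma_5p\right)\right\rangle ,
 \label{Omega}
\end{equation}
where $s$ and $p$ are flavor matrices and the average is taken in the pure gauge theory. Every generating functional below stands for its Taylor coefficients. The sources may therefore be complex, and constants are dropped. The limits of large volume and large $N$ are taken before the chiral limit.

The worldline Hamiltonian is $H=-\Dsl^2/2\ge0$. We add to it a flavor matrix potential $J(x)$, write $\M=\mm^2+2J$, and define
\begin{equation}
 W_A[J]=\tfrac12\left\langle\Tr\ln(-\Dsl^2+\M)\right\rangle,\qquad
 W_P[J]=\tfrac12\left\langle\Tr\,\gamma_5\ln(-\Dsl^2+\M)\right\rangle .
 \label{WAP}
\end{equation}
These are the same worldline integral, with antiperiodic and periodic fermions respectively~\cite{AlvarezGaume}:
\begin{equation}
 W_{A,P}=-\frac12\int_0^\infty\frac{dT}{T}\int Dx\int_{A,P}D\psi\;
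 e^{-S_0}\,\Phi[x,\psi]\;\tr\,\hat P\,e^{-\frac12\int_0^T d\tau\,\M(x(\tau))}.
 \label{wl}
\end{equation}
Here $S_0=\frac12\int d\tau\,(\dot x^2+\psi_\mu\dot\psi_\mu)$, $\hat P$ is path ordering and $\tr$ is the flavor trace. The factor $\Phi$ is the averaged Wilson loop including its spin term, and it is the quantity that a string theory is supposed to compute. Differentiation with respect to $J(y)$ inserts
\begin{equation}
 V_0(y)=-\int_0^Td\tau\,\delta(x(\tau)-y)\equiv-\ell(y).
\end{equation}
Up to sign this is the occupation density $\ell\ge0$ of the path.

The most detailed information about the path is obtained by fixing the positions of the insertions along it. For momenta with $\sum_ak_a=0$ let
\begin{equation}
 K_n(t;k)=\frac1{\mathrm{Vol}}\left\langle\Tr\left[e^{ik_1\cdot x}e^{-t_1H}\cdots e^{ik_n\cdot x}e^{-t_nH}\right]\right\rangle ,
 \label{Kn}
\end{equation}
with no flavor trace, and let $K(T)=\langle\Tr\,e^{-TH}\rangle/\mathrm{Vol}$. Then $K_n/K(T)$ is the average of $\prod_ae^{ik_a\cdot x(\tau_a)}$ over loops of length $T=\sum_at_a$, with $t_a$ the proper time from insertion $a$ to insertion $a+1$. We will compute the Laplace transform
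\begin{equation}
 Z_n(m;k)=\int_0^\infty\prod_{a=1}^n\left(dt_a\,e^{-m_a^2t_a/2}\right)K_n(t;k).
 \label{Zn}
\end{equation}
To extract it, give each of the $n$ segments of the loop its own flavor and take
\begin{equation}
 J=\sum_{a=1}^nz_a\,e^{ik_a\cdot x}E_{a-1,a},
 \label{source}
\end{equation}
where $E_{ab}$ are matrix units and indices are taken modulo $n$. The flavor trace selects one cyclic order. Expanding the logarithm in \Eq{WAP}, the coefficient of $z_1\cdots z_n$ in $W_A/\mathrm{Vol}$ is $(-1)^{n-1}Z_n/2$.

\section{One Vertex Operator for Spin-Zero Mesons}\label{sec:3}

Let $P_\pm=(1\pm\gamma_5)/2$ and $R=(-\Dsl^2+\mm^2)^{-1}$. The quark propagator is $(\Dsl+\mm)^{-1}=(\mm-\Dsl)R$. Because $R$ commutes with $\gamma_5$ and $P_\pm\Dsl P_\pm=0$,
\begin{equation}
 P_\pm(\Dsl+\mm)^{-1}P_\pm=\mm RP_\pm .
 \label{PSP}
\end{equation}
Choose the sources in \Eq{Omega} so that $s+i\gamma_5p=2J\mm^{-1}P_\pm$. Each propagator in the expansion of the logarithm then stands between two equal projectors, and \Eq{PSP} gives
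\begin{equation}
 \Tr\left[2J\mm^{-1}P_\pm(\Dsl+\mm)^{-1}\right]^n=\Tr\,P_\pm(2JR)^n
\end{equation}
in every gauge field. Multiplying by $(-1)^{n-1}/n$, summing and averaging, we obtain
\begin{equation}
 W_A[J]\pm W_P[J]=\Omega\left[J\mm^{-1},\,\mp iJ\mm^{-1}\right].
 \label{identity}
\end{equation}
The algebra is the elimination of one chirality that underlies the second order formalism for fermions~\cite{Chalmers}. On the worldline it says that, once the two boundary conditions are summed as in a GSO projection~\cite{GSO}, $mV_0$ is the operator $-2\bar qP_\pm q$ in all correlators with a common choice of sign.

On the right of \Eq{identity} the terms even in $p$ add up to $W_A$, and the odd terms to $\pm W_P$. For one flavor the second derivative of $W_A$ is $\Delta_0$, and we find $m^2\Delta_0=\Delta_\sigma+(-i)^2\Delta_\pi$. This is \Eq{vyas}, and the sign of the ghost pole is the square of the factor $i$.

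At higher orders the identity shows that $V_0$ does create particles. The density $\bar qP_\pm q$ connects the vacuum to every meson that either $\bar qq$ or $\bar qi\gamma_5q$ does. Put $r$ of the $n$ momenta on pseudoscalar poles and the others on scalar poles. For equal quark masses, and barring an exact degeneracy between the two parities, the residue of the $n$-th derivative of $W_A+W_P$ is $(-i)^rm^{-n}$ times that of the corresponding Green's function of densities. By the LSZ formula it gives the scattering amplitude. The residue lies in $W_A$ when $r$ is even and in $W_P$ when $r$ is odd.

The restriction to even numbers of pions is thus removed. For general sources the parity-odd part of the determinant needs a more elaborate worldline action~\cite{DHoker,Bastianelli}. For these scattering amplitudes \Eq{wl} suffices, without an interpolating parameter and without the auxiliary fermions $\psi_5$ and $\psi_6$ used in~\cite{Vyas1}.

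\section{Chiral Limit of the Multipoint Functions}\label{sec:4}

We now state the dynamical input. At large $N$ the functional $\Omega$ is a sum of meson tree graphs~\cite{Witten}, and the Goldstone bosons form a $U(N_f)$ matrix $U$~\cite{ColemanWitten}. Count masses and sources as order $\epsilon$ and momenta as order $\epsilon^{1/2}$. Then~\cite{GL,KL,WZW}
\begin{equation}
\begin{split}
 \Omega=\ext_U\Big\{&\int d^4x\;\tr\Big[\frac{F^2}{4}(U^{-1}\partial_\mu U)^2+\frac\Sigma2\left(M_+U+M_-U^{-1}\right)\Big]\\
 &+\frac{N}{240\pi^2}\int_5\tr\,(U^{-1}dU)^5+\cdots\Big\},
\end{split}
 \label{chpt}
\end{equation}
where $M_\pm=\mm+s\pm ip$, and $\ext$ denotes the value at the stationary point expanded about $U=1$. The constant $\Sigma>0$ is the condensate per flavor and $F$ is the pion decay constant. The second line is smaller than the first by a factor $\epsilon$. The orientation of its Wess-Zumino-Witten term is tied to the convention for $\gamma_5$. The other terms of the same order are even under the exchange $U\leftrightarrow U^{-1}$, $M_+\leftrightarrow M_-$.

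The upper sign in \Eq{identity} corresponds to $M_+=\M\mm^{-1}$ and $M_-=\mm$, and there we substitute $U=\mm u$. For the lower sign $M_+$ and $M_-$ are exchanged, and we substitute $U^{-1}=\mm u$. The two cases give the same first line and opposite Wess-Zumino-Witten terms. Hence, to leading order in each sector,
\begin{align}
 W_A&=\frac\Sigma2\ext_uI[u],\qquad
 I[u]=\int d^4x\;\tr\left[\frac\kappa2\,u^{-1}\partial^2u+\M u+u^{-1}\right],\label{I}\\
 W_P&=\frac{N}{240\pi^2}\int_5\tr\,(u^{-1}du)^5 ,\label{WP}
\end{align}
where
\begin{equation}
 \kappa=F^2/\Sigma .
\end{equation}
In \Eq{WP} the field $u$ is the stationary point of $I$, which satisfies
\begin{equation}
 \kappa\left(\partial^2u-\partial_\mu u\,u^{-1}\partial_\mu u\right)=u\M u-1 .
 \label{eom}
\end{equation}
Differentiating Eqs.~(\ref{WAP}) and (\ref{I}) with respect to $J$ shows that $\Sigma u(x)$ is the gauge average of $(-\Dsl^2+\M)^{-1}(x,x)$, traced over spin and color. So \Eq{eom} is a closed equation for the averaged quark loop. It is of the same type as the Usadel equation for disordered superconductors~\cite{Usadel}.

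To solve it at all orders we choose a variable in which the source couples linearly,
\begin{equation}
 u=\mm^{-1/2}(1+w)\,\mm^{-1/2},\qquad j=\mm^{-1/2}J\,\mm^{-1/2}.
\end{equation}
Using $(1+w)+(1+w)^{-1}=2+w^2(1+w)^{-1}$ and dropping a total derivative, we find
\begin{equation}
 I=\int d^4x\;\tr\left[2j(1+w)+\frac12\,\frac{w}{1+w}\,\hat Xw\right],\qquad
 \hat Xw=\mm w+w\mm-\kappa\,\partial^2w .
 \label{Iw}
\end{equation}
On a flavor component $(a,b)$ of momentum $k$ the operator $\hat X$ has the value $X=m_a+m_b+\kappa k^2$.

The stationary value of \Eq{Iw} is the sum of its connected tree graphs. Each line gives $-1/X$ and each source gives $2j$. The term of order $w^r$ is $\frac12(-1)^r\tr\,w^{r-1}\hat Xw$. In a flavor ordered vertex $\hat X$ can act on any of the $r$ legs, so the vertex is $(-1)^r$ times half the sum of the $X$'s of its legs.

For the source (\ref{source}) the ordered trees are dual to the dissections of an $n$-gon by noncrossing diagonals. The corners of the polygon are the $n$ segments of the loop, its sides are the insertions, and the faces of the dissection are the vertices of the tree. The side or diagonal joining corners $a<b$ carries
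\begin{equation}
 X_{ab}=m_a+m_b+\kappa\,(k_{a+1}+\cdots+k_b)^2 .
\end{equation}
A dissection with $c$ diagonals has $n+c$ lines, and the valences of its vertices add up to $n+2c$. Its sign is therefore $(-1)^c$. The sources give $2^n/\prod_am_a$. Comparing with the coefficient $(-1)^{n-1}Z_n/2$, we obtain for every $n\ge3$
\begin{equation}
 \boxed{\;Z_n=\frac{2^n\,\Sigma}{m_1\cdots m_n}\sum_{\text{dissections}}(-1)^{n-3-c}\;
 \frac{\displaystyle\prod_{\text{faces }f}\Big(\tfrac12\sum_{l\in\partial f}X_l\Big)}
 {\displaystyle\prod_{\text{sides and diagonals }l}X_l}\;}
 \label{main}
\end{equation}
The sum includes the undivided polygon. The right side is of order $\epsilon^{1-2n}$, and the corrections are of order $\epsilon^{2-2n}$. Sums over dissections also occur for massless pion amplitudes~\cite{ArkaniHamed} and for resolvents of random band matrices~\cite{YauYin}, with different weights.

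The same rules give $Z_1=2\Sigma/m_1$ and $Z_2=4\Sigma/(m_1m_2X_{12})$. Writing $X_a=m_{a-1}+m_a+\kappa k_a^2$ for the sides, the next two cases are
\begin{align}
 Z_3&=\frac{4\Sigma\,(X_1+X_2+X_3)}{\prod_am_aX_a},\label{Z3}\\
 Z_4&=\frac{4\Sigma}{\prod_am_aX_a}\bigg[\frac{(X_1+X_2)(X_3+X_4)}{X_{24}}+\frac{(X_2+X_3)(X_4+X_1)}{X_{13}}+X_{13}+X_{24}\bigg].\label{Z4}
\end{align}

There is a check at every order. For constant $J$ the solution of \Eq{eom} is $u=\M^{-1/2}$, and $W_A/\mathrm{Vol}=\Sigma\,\tr\,\M^{1/2}$. This agrees with \Eq{WAP} evaluated directly with the Banks-Casher eigenvalue density $\Sigma/\pi$. For instance, at zero momentum and equal masses the eleven dissections of the pentagon give $Z_5=32\Sigma m^{-9}(20-120+135)/128$. The eigenvalue integral gives $32(\Sigma/\pi)\int d\lambda\,(\lambda^2+m^2)^{-5}=32\Sigma m^{-9}\cdot35/128$.

The periodic sector starts at five points. There \Eq{WP} reduces to a multiple of $\int\tr\,w(dw)^4$, with $w=-2\hat X^{-1}j$, and the five cyclic placements contribute equally. Up to the orientation sign, the coefficient of $z_1\cdots z_5$ in $W_P/\mathrm{Vol}$ is
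\begin{equation}
 \frac{2N}{3\pi^2}\,\frac{\varepsilon_{\mu\nu\rho\sigma}k_1^\mu k_2^\nu k_3^\rho k_4^\sigma}{\prod_{a=1}^5m_aX_a}.
\end{equation}

For a single flavor the orderings can be summed. Let $\langle\cdots\rangle_T$ be the normalized average over antiperiodic loops of length $T$, and define the moments of the occupation density
\begin{equation}
 \rho_n(k)=\int_0^\infty\frac{dT}{T}\,e^{-m^2T/2}K(T)\,\big\langle\ell(k_1)\cdots\ell(k_n)\big\rangle_T ,
\end{equation}
with $\ell(k)=\int d\tau\,e^{ik\cdot x(\tau)}$. Thus $\rho_n$ is the sum of $Z_n$ over the $(n-1)!$ cyclic orders, and the $n$-th derivative of $W_A$ is $(-1)^{n-1}\rho_n/2$. Setting $u=e^\phi/m$ in \Eq{I} gives a sinh-Gordon functional,
\begin{equation}
 I=\int d^4x\left[\frac\kappa2(\partial\phi)^2+2m\cosh\phi+\frac{2J}{m}\,e^\phi\right].
\end{equation}
Its lines are $-g(k)/2m$, where
\begin{equation}
 g(k)=\frac{M_\pi^2}{k^2+M_\pi^2},\qquad M_\pi^2=\frac{2m}{\kappa}.
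\end{equation}
A source is a vertex of any valence with weight $2/m$. The self-interactions have even valence at least four and weight $2m$. A tree with $v$ self-interactions has $n+v-1$ edges, and there are no symmetry factors because its leaves are labelled. Therefore
\begin{equation}
 \rho_n=2\Sigma\,m^{1-2n}\sum_{\mathcal T}(-1)^v\prod_{e\in\mathcal T}g(k_e).
 \label{trees}
\end{equation}
The sum is over trees with $n$ labelled vertices and any number $v$ of unlabelled vertices of valence $4,6,8,\dots$, and $k_e$ is the momentum flowing through the edge $e$. The case $n=2$ is the ghost pole of~\cite{Vyas1},
\begin{equation}
 m^2\Delta_0(k)=-\frac{2\Sigma^2/F^2}{k^2+M_\pi^2}.
\end{equation}
For $n=4$ there are sixteen trees with $v=0$ and one with $v=1$. The same expression results from summing \Eq{Z4} over the six cyclic orders.

\section{Long Loops in the String Representation}\label{sec:5}

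A string amplitude is defined for a boundary of given length, so we would like to undo the integrals over proper time. The integrand in \Eq{Zn} need not be positive or monotonic, and an argument is needed to pass from small $m$ to large $T$.

The operators $e^{ik\cdot x}$ are unitary and $H\ge0$. H\"older's inequality for traces therefore gives, for complex $t_a$ with positive real parts,
\begin{equation}
 |K_n(t;k)|\le K\Big(\sum_a\mathrm{Re}\,t_a\Big).
 \label{holder}
\end{equation}
Since $K$ decreases, $Z_1\ge e^{-1}TK(T)$ at $m^2=2/T$. With $Z_1\simeq2\Sigma/m$ this gives $K(T)\le CT^{-1/2}$ at large $T$, and the cutoff extends the bound to all $T$. The rescaled functions
\begin{equation}
 K_n^{\lambda}(t;k)=\lambda^{1/2}K_n(\lambda t;\lambda^{-1/4}k)
\end{equation}
are thus analytic in the $t_a$ and bounded by $C(\sum_a\mathrm{Re}\,t_a)^{-1/2}$, uniformly in $\lambda$. By Montel's theorem every sequence $\lambda\to\infty$ has a locally uniformly convergent subsequence.

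The Laplace transform of $K_n^\lambda$ is $\lambda^{1/2-n}Z_n(\lambda^{-1/2}m;\lambda^{-1/4}k)$, which tends to \Eq{main}. By dominated convergence all subsequential limits have this Laplace transform, and so they coincide. We conclude that the joint distribution of any number of points on a long loop has a scaling limit, in the sense of characteristic functions, with distances of order $\kappa^{1/2}T^{1/4}$. The limit is the inverse Laplace transform of \Eq{main}. In particular $K(T)\simeq2\Sigma(2\pi T)^{-1/2}$.

The inversion is done with
\begin{equation}
 \frac{e^{-m|s|}}{m}=\int_0^\infty\frac{dt}{\sqrt{2\pi t}}\;e^{-m^2t/2}\,e^{-s^2/2t}.
 \label{sub}
\end{equation}
In \Eq{trees} write $g(k)=m\int_0^\infty ds\,e^{-(m+\kappa k^2/2)s}$ on each edge. This leaves a factor $m^{v-n}$, with $n-v\ge2$. One power of $1/m$ is used in \Eq{sub} and the rest are written as an integral over a variable $s_0$. For $n\ge2$ the scaling limit of the moments is then
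\begin{equation}
\begin{split}
 \big\langle\ell(k_1)\cdots\ell(k_n)\big\rangle_T=T\sum_{\mathcal T}(-1)^v\int_0^\infty &ds_0\,\frac{s_0^{\,n-v-2}}{(n-v-2)!}\int_0^\infty\prod_eds_e\;e^{-\kappa k_e^2s_e/2}\\
 &\times\exp\Big[-\frac1{2T}\Big(s_0+\sum_es_e\Big)^2\Big].
\end{split}
 \label{fixedT}
\end{equation}

It is natural to look for a random curve with these correlators. Let $b(\tau)$ be a one-dimensional Brownian bridge of duration $T$. Let $B(s)$, with $s$ real, be an independent four-dimensional Brownian motion whose increments have the characteristic function $e^{-\kappa k^2|s-s'|}$. Consider the loop
\begin{equation}
 x(\tau)=B(b(\tau)),
 \label{ibm}
\end{equation}
a closed version of iterated Brownian motion~\cite{Burdzy}, with total weight $2\Sigma(2\pi T)^{-1/2}$. By \Eq{sub}, the Laplace transform of the weight of the values $b_a=b(\tau_a)$, taken modulo translations, is $2\Sigma\prod_ae^{-m_a|b_{a+1}-b_a|}/m_a$. Fix the order of the $b_a$ on the line. The integral over each gap between neighbors gives $1/(\sum m+\kappa k^2)$, where the sum is over the segments that cross the gap and $k$ is the total momentum on one side of it.

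Summing over the orders reproduces $Z_2$ and \Eq{Z3} exactly. Up to three points, a long quark loop is the curve (\ref{ibm}). For four points the same sum gives an expression $Z_4^B$, equal to \Eq{Z4} with the last two terms in the bracket replaced by
\begin{equation}
 \frac{(X_1+X_3)(X_2+X_4)}{Y},\qquad Y=\sum_am_a+\kappa(k_1+k_3)^2 .
\end{equation}
Momentum conservation gives $X_{13}+X_{24}=\sum_aX_a-Y$, as well as $X_1+X_3-Y=-2\kappa\,k_1\cdot k_3$ and $X_2+X_4-Y=-2\kappa\,k_2\cdot k_4$. Hence
\begin{equation}
 Z_4-Z_4^B=-\frac{16\,\Sigma\,\kappa^2\,(k_1\cdot k_3)(k_2\cdot k_4)}{Y\prod_am_aX_a}.
\end{equation}

This discrepancy cannot be repaired by choosing a different random curve. The Fourier transform of $g$ is $G(x)=M_\pi^4h(M_\pi|x|)$, where $h$ is positive and decreasing, and $h(r)\sim\mathrm{const}\cdot r^{-3/2}e^{-r}$ at large $r$. In position space \Eq{trees} reads
\begin{equation}
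 \rho_4(x_1,\dots,x_4)=\frac{2\Sigma}{m^7}\bigg[\sum_{16\text{ trees}}\;\prod_{(ab)}G(x_a-x_b)-\int d^4y\prod_{a=1}^4G(x_a-y)\bigg].
 \label{rho4}
\end{equation}
Place the $x_a$ at the corners of a regular tetrahedron of edge $r/M_\pi$. Its center is at a distance $\sqrt{3/8}\,r/M_\pi$ from each corner. Keeping in the integral only the ball of radius $1/M_\pi$ about the center, the bracket is at most
\begin{equation}
 M_\pi^{12}\left[16\,h(r)^3-\frac{\pi^2}{2}\,h\Big(\sqrt{3/8}\;r+1\Big)^4\right].
\end{equation}
Up to powers of $r$ the first term falls as $e^{-3r}$ and the second as $e^{-\sqrt6\,r}$. Since $\sqrt6<3$, the four-point function is negative for all sufficiently large $r$.

This conclusion survives the corrections to the chiral limit. Fix such an $r$, and smear each $x_a$ with a smooth non-negative function, narrow enough in units of $1/M_\pi$ that the smeared \Eq{rho4} is still negative. By \Eq{holder} we have $|\rho_4(k)|\le\rho_4(0)$, so the limit $m\to0$ may be taken under the momentum integrals. The exact smeared moment is therefore negative for all sufficiently small $m$. The same holds at fixed proper time. The smeared \Eq{fixedT} has a negative Laplace transform, so it is negative at some $T$. By scaling, the exact moment is negative at every sufficiently large $T$ for suitably dilated smearing functions.

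Now $\ell$ is non-negative on every path, so with non-negative weights all of its moments would be non-negative. An overall change of sign does not help, because $\rho_2$ is positive. It follows that no positive weight on loops reproduces the correlators of $V_0$ in the chiral limit, even at distances large compared with the hadronic scale. This excludes a string with a real action and no spin factor. It also excludes reading the branched polymer picture of~\cite{Antonov,Cornwall} as a probability distribution, although the exponent $1/4$ proposed in~\cite{Antonov} is the correct one. Banks and Casher~\cite{BanksCasher} already stressed that spin is essential to the formation of the condensate. We see here that the signs in the quark path integral are not removed by integrating over the gluons and the worldline fermions, or by coarse graining the path.

\section{Conclusions}\label{sec:6}

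The ghost found in the propagator of the tachyon vertex operator is the first term of a series that can be written down completely. By the exact identity (\ref{identity}), $V_0$ with a sum over the two fermion boundary conditions interpolates for scalar and pseudoscalar mesons, and the periodic sector carries the amplitudes with an odd number of pions. In the chiral limit all ordered correlators of the antiperiodic sector are given by \Eq{main}, and those of the periodic sector by Eqs.~(\ref{WP}) and (\ref{eom}). The shape of a long loop depends on the dynamics only through the ratio $F^2/\Sigma$.

The asymptotic results rest on \Eq{chpt}, which we have taken as given, and they do not supply a world sheet action. They do provide a test for any proposed action at every multiplicity. They also sharpen the role of the boundary fermions emphasized in~\cite{Vyas1}. The fermions can be removed from the meson vertex operators, but their effect cannot be absorbed into a positive measure. One, two and three points on the boundary are consistent with an ordinary random curve, and the obstruction first appears at four.

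\end{document}
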